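\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\mb{\overline{\mathcal M}}
\def\cD{\mathcal D}

\begin{document}
\title{Sharp inequalities for Weil-Petersson volumes \\ in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and Statement of Results}

By results of Wolpert \cite{wo} and of Arbarello and Cornalba \cite{ac},
the Weil-Petersson form represents the class $2\pi^2\kappa_1$ on the moduli
space $\mb_{g,n}$. Let $\chi=2g-2+n>0$ and $d=3g-3+n$. We consider the
orbifold volumes and their quotients
$$
V_{g,n}=\frac{(2\pi^2)^d}{d!}\int_{\mb_{g,n}}\kappa_1^{d},
\qquad
R_{g,n}=\frac{V_{g,n+1}}{2\pi^2\,V_{g,n}} .
$$

Schumacher and Trapani \cite{st} proved two explicit inequalities for these
numbers. Apart from a small additional term on the right, the first reads
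\begin{equation}\label{st1}
R_{g,n}\geq \tfrac72(g-1)+\tfrac32 n .
\end{equation}
The second rests on the bound
\begin{equation}\label{st2}
\kappa_1^{3g-3}\geq \tfrac1{14}\,\kappa_1^{3g-4}\cdot\delta
\end{equation}
for the boundary class $\delta$ of $\mb_{g,0}$, with $11/13$ in place of
$1/14$ when $g\geq23$. Using work of Penner \cite{pe} and Grushevsky
\cite{gr}, they deduced $c^g(2g)!\leq V_{g,n}\leq C^g(2g)!$ for fixed $n$
and large $g$.

The asymptotic behaviour is now well understood. Let $j_0$ be the first
positive zero of the Bessel function $J_0$, and let
$x_0=\frac12j_0J_1(j_0)=0.62422\ldots$. For fixed $g$, the theorem of Manin
and Zograf \cite{maz} gives
\begin{equation}\label{limn}
\lim_{n\to\infty}R_{g,n}/n=1/x_0=1.60197\ldots
\end{equation}
Mirzakhani \cite{mi2} bounded $R_{g,n}/\chi$ between two absolute constants
and found its limit as $g\to\infty$. Mirzakhani and Zograf \cite{miz} showed
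that for fixed $n$
\begin{equation}\label{limg}
\lim_{g\to\infty}(R_{g,n}-L_{g,n})=0,\qquad
L_{g,n}:=4g-5+2n-\frac{4}{\pi^2}(n-2).
\end{equation}
They also obtained an expansion of $V_{g,n}$ up to a universal factor.
The value of this factor, conjectured by Zograf \cite{zo}, was recently
established by Wang et al.\ \cite{wa} and by Liu and Xu \cite{lx2}. In the
form used by Kimura \cite{ki}, the result is
\begin{equation}\label{limq}
\lim_{g\to\infty}q_{g,n}=1,\qquad
q_{g,n}:=\frac{V_{g,n}}{\sqrt{2/\pi}\,(4\pi^2)^{\chi-1}\,\Gamma(\chi-\frac12)} .
\end{equation}
The paper \cite{wa} also contains a large genus expansion that is uniform
in $n$.

These asymptotic theorems involve unspecified constants or thresholds, so
they do not decide an inequality at any given pair $(g,n)$. In this note we
prove sharp inequalities on the whole range. In particular, the asymptotic
expression in (\ref{limg}) is a lower bound whenever $n\geq1$, and the one
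in (\ref{limq}) is always an upper bound.

\begin{theorem}\label{thm1}
Let $2g-2+n>0$.
\begin{itemize}
\item[(i)] If $n\geq1$, then
$$
R_{g,n}>4g-5+2n-\frac4{\pi^2}(n-2).
$$
Moreover $R_{g,0}\geq 4(g-1)-\frac{71}{344}$, with equality exactly for
$g=2$.
\item[(ii)] If $g\geq2$, then
$$
\frac72(g-1)+\frac n{x_0}\leq R_{g,n}<4(g-1)+1.613\,n .
$$
\end{itemize}
\end{theorem}

By (\ref{limg}), no positive quantity independent of $g$ can be added to the
first bound in (i), for any $n$. By (\ref{limn}), the coefficient $1/x_0$ is
optimal in each genus. Thus for $g\geq2$ either coefficient in (\ref{st1})
can be replaced by its best possible value, namely $1305/344$ or $1/x_0$.
The lower bound in (i) and the upper bound in (ii) differ by less than
$0.019\,n+0.21$.

\begin{theorem}\label{thm2}
For all $g\geq2$
$$
\frac3{\pi^2}\Big(g-\frac32\Big)<
\frac{\kappa_1^{3g-3}}{\kappa_1^{3g-4}\cdot\delta}<\frac3{\pi^2}(g-1).
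$$
The quotient is also at least $\frac{43}{185}(g-1)$, with equality exactly
for $g=2$.
\end{theorem}

This determines the best constant in (\ref{st2}) to within $0.16$ in every
genus.

\begin{theorem}\label{thm3}
For all $g,n$ with $2g-2+n>0$
$$
V_{g,n}<\sqrt{2/\pi}\;(4\pi^2)^{2g-3+n}\,\Gamma\big(2g+n-\tfrac52\big).
$$
More precisely, $q_{g,n}\leq q_{g,3}$, and
$q_{0,3}<q_{1,2}<q_{1,3}<q_{2,2}<q_{2,3}<\cdots<1$. For $g\geq2$ and all
$n\geq0$
$$
q_{g,n}>\Big(1-\frac1g\Big)
\prod_{j=3}^{n-1}\Big(1-\frac{4(j-2)}{\pi^2(4g-5+2j)}\Big)
\geq 1-\frac1g-\frac{n^2}{2\pi^2g}.
$$
\end{theorem}

The constant $\sqrt{2/\pi}$ is optimal for each $n$ by (\ref{limq}). That
limit is the only result of \cite{wa,lx2} that we use, and Theorems
\ref{thm1} and \ref{thm2} do not depend on it.

The proofs have two main ingredients. We write $4\pi^2\chi V_{g,n}-V_{g,n+1}$
as a sum of non-negative terms, and we control the separating terms in this
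sum for all $(g,n)$ at once. Secondly, we iterate the push-pull argument of
\cite{st} and prove a coefficientwise differential inequality for the
resulting generating function. This function goes back to \cite{kmz,maz},
and another positivity property of it is used in \cite{wa}. Lemmas
\ref{lem3} and \ref{lem4} are explicit versions of estimates of a type
introduced in \cite{mi2,miz}.

We shall need the following known values (see the table in \cite{do}):
\begin{gather*}
V_{0,3}=1,\quad V_{1,1}=\tfrac{\pi^2}{12},\quad V_{1,2}=\tfrac{\pi^4}4,\quad
V_{1,3}=\tfrac{14\pi^6}9,\\
V_{2,0}=\tfrac{43\pi^6}{2160},\quad V_{3,0}=\tfrac{176557\pi^{12}}{1209600},
\quad R_{2,0}=\tfrac{1305}{344},\\
R_{2,1}=5.427\ldots,\quad R_{2,2}=7.050\ldots,\quad R_{3,0}=7.797\ldots,\\
R_{3,1}=9.416\ldots,\quad R_{4,0}=11.800\ldots,\quad R_{5,0}=15.802\ldots
\end{gather*}

\section{Proof of the inequalities}

A {\it splitting} of $(g,n)$ is an ordered decomposition $g=g_1+g_2$,
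$\{1,\ldots,n\}=I\sqcup J$ whose two pieces $(g_1,i+1)$ and $(g_2,j+1)$ are
stable. Here $i=|I|$ and $j=|J|$. Sums over splittings are written $\sum'$.
Unstable volumes are zero. Put
\begin{gather*}
\Sigma_{g,n}={\sum}'\,V_{g_1,i+1}V_{g_2,j+1},\qquad
S_{g,n}=V_{g-1,n+2}+\Sigma_{g,n},\\
K_g=6\sum_{g_1+g_2=g}V_{g_1,2}V_{g_2,2}.
\end{gather*}
For $\mathbf d=(d_1,\ldots,d_n)$ let
$$
[\tau_{\mathbf d}]_{g,n}=[\tau_{d_1}\cdots\tau_{d_n}]_{g,n}
=\prod_\nu4^{d_\nu}(2d_\nu+1)!!
\int_{\mb_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}\,e^{2\pi^2\kappa_1}\geq0 .
$$
Factors $\tau_0$ are usually omitted, and a bracket with a negative index is
zero. Let $a_k=(1-2^{1-2k})\zeta(2k)$ for $k\geq0$ and $a_k=0$ for $k<0$.

We use three relations, which are collected in \cite[sect.\ 2]{miz}. For
stable $(g,n)$, Mirzakhani's recursion \cite{mi1} states that
\begin{equation}\label{rec}
[\tau_l\tau_{\mathbf d}]_{g,n+1}=\sum_{k\geq0}a_{k-l}\,\mu_k^{g,n}(\mathbf d),
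\end{equation}
where
\begin{multline*}
\mu_k^{g,n}(\mathbf d)=
8\sum_{\nu=1}^n(2d_\nu+1)[\tau_{d_1}\cdots\tau_{d_\nu+k-1}\cdots\tau_{d_n}]_{g,n}\\
+16\sum_{r+s=k-2}\Big([\tau_r\tau_s\tau_{\mathbf d}]_{g-1,n+2}
+{\sum}'[\tau_r\tau_{\mathbf d_I}]_{g_1,i+1}[\tau_s\tau_{\mathbf d_J}]_{g_2,j+1}\Big).
\end{multline*}
We write $\mu_k^{g,n}$ when $\mathbf d=0$; note that $\mu_0^{g,n}=0$. The
dilaton equation \cite{dn} and, for $n\geq2$, the KdV equation \cite{lx1}
are
\begin{gather}
4\pi^2\chi V_{g,n}=\sum_{l\geq1}\frac{(-1)^{l-1}\,2l\,\pi^{2l}}{(2l+1)!}\,
[\tau_l]_{g,n+1},\label{dil}\\
[\tau_1]_{g,n}=V_{g-1,n+2}+{\sum}'\frac{6ij}{n(n-1)}V_{g_1,i+1}V_{g_2,j+1}.
\label{kdv}
\end{gather}

The numbers $\alpha_k=a_k-a_{k-1}$, $k\geq0$, are positive, with
$\alpha_0=\sum_{k\geq1}\alpha_k=\frac12$ and
$\sum_{k\geq1}(k-1)\alpha_k=\frac14$ (cf.\ \cite[sect.\ 2]{miz}). By
(\ref{rec}) a bracket therefore does not increase when an index is raised.
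This also holds for the types $(0,3)$ and $(1,1)$. Consequently
\begin{gather}
\mu_k^{g,n}\leq 8nV_{g,n}+16(k-1)S_{g,n}\qquad(k\geq1),\label{mu}\\
V_{g,n+1}-[\tau_1]_{g,n+1}=\sum_k\alpha_k\mu_k^{g,n}\leq4nV_{g,n}+4S_{g,n},
\label{first}\\
V_{g-1,n+2}\leq V_{g,n}\qquad(n\geq2).\label{trade}
\end{gather}

Put $\omega_k=2\zeta(2k)4^{-k}$ for $k\geq1$, and
$\beta=2\pi^2-16=3.7392\ldots$. Evaluating
$\sum_{k\geq1}\zeta(2k)z^{2k}=\frac12(1-\pi z\cot\pi z)$ and its derivative
at $z=\frac12$ gives
$$
\sum\omega_k=1,\qquad 16\sum(k-1)\omega_k=\beta .
$$
The first values, rounded, are
$$
\begin{array}{c|cccc}
k&1&2&3&4\\ \hline
a_k&0.822467&0.947033&0.985551&0.996233\\
\omega_k&0.822467&0.135290&0.031792&0.007844
\end{array}
$$

\begin{lemma}\label{lem1}
For stable $(g,n)$
$$
D_{g,n}:=4\pi^2\chi V_{g,n}-V_{g,n+1}=\sum_{k\geq1}\omega_k\,\mu_k^{g,n}.
$$
In particular $\chi\leq R_{g,n}<2\chi$ and $R_{g,n}\leq2\chi-n/3$.
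\end{lemma}

\begin{proof}
Insert (\ref{rec}) into (\ref{dil}). Since
$\sum a_kz^{2k}=\pi z/(2\sin\pi z)$ and
$$
\Big(\frac{\sin\pi z}{\pi z}-\cos\pi z\Big)\frac{\pi z}{2\sin\pi z}
=\sum_{k\geq1}\zeta(2k)z^{2k},
$$
we obtain $4\pi^2\chi V_{g,n}=\sum\zeta(2k)\mu_k^{g,n}$. Now subtract
$V_{g,n+1}=\sum a_k\mu_k^{g,n}$. The inequalities follow from
$0<\omega_k\leq\frac12\zeta(2k)$ and
$\omega_1\mu_1^{g,n}=\frac23\pi^2nV_{g,n}$.
\end{proof}

Observe that $R_{g,n}>L_{g,n}$ is equivalent to
\begin{equation}\label{goal}
D_{g,n}<(8n+\beta)V_{g,n}.
\end{equation}

\begin{lemma}\label{lem2}
We have $R_{0,n}\geq(n-\frac52)/x_0$, $R_{1,n}\geq\frac32+(n-1)/x_0$, and
$R_{g,n}\geq\frac72(g-1)+n/x_0$ for $g\geq2$.
\end{lemma}

\begin{proof}
(a) Let $\Phi_n(s)=\int_{\mb_{g,n}}\exp(\sum_{k\geq0}s_k\kappa_k)$ and
$\exp(\sum s_kz^k)=\sum P_kz^k$. The forgetful map $f$ satisfies
\begin{equation}\label{push}
\kappa_k=f^*\kappa_k+\psi_{n+1}^k,\qquad f_*\psi_{n+1}^{k+1}=\kappa_k
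\end{equation}
by \cite{ac}, so that
$\Phi_{n+1}=\sum_kP_{k+1}\,\partial\Phi_n/\partial s_k$. Hence
$d\Phi_n/dx=\Phi_{n+1}$ along a formal solution of $ds_k/dx=P_{k+1}$.

Let $X(u)=\sqrt u\,J_1(2\sqrt u)$. Then $X'=J_0(2\sqrt u)$ and $uX''+X=0$.
The solution starting at $(0,1,0,\ldots)$ is given by
$$
x=X(u),\qquad
\exp\Big(-\sum s_kz^k\Big)=M:=\sum_{k\geq0}X^{(k+1)}(u)\,z^k ,
$$
because $zM_u=M-X'$, and $M=e^{-z}$ at $u=0$. In particular
$b:=e^{s_0}=1/X'$ and $s_1=-X''/X'$. From $uM_{uu}+M_z+M=0$ and
$zM_{uu}=M_u+s_1(M-zM_u)$ we get, after division by $M$,
\begin{equation}\label{sk}
ks_k+us_k'=us_1s_{k-1}'\qquad(k\geq2).
\end{equation}

Let $F_g=\sum_n\frac{x^n}{n!}\int_{\mb_{g,n}}e^{\kappa_1}$. By Taylor's
formula, $d^3F_0/dx^3=b$ and $dF_1/dx=bs_1/24$. Monomials in the
$\kappa$-classes have non-negative integrals \cite[Lemma 1]{st}. So for
$g\geq2$ the series $F_g=\Phi_0$ is a non-negative combination of monomials
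\begin{equation}\label{mono}
Y=b^{2g-2}\prod_{k\geq1}s_k^{m_k},\qquad\sum km_k=3g-3 .
\end{equation}

Write $\succeq$ for coefficientwise inequality of series in $u$. The zeros
$u_0<u_1<\cdots$ of $X'$ and $v_1<v_2<\cdots$ of $X''$ are positive, and
$X'=\prod(1-u/u_m)$, $-X''=\prod(1-u/v_m)$. We have $x_0=X(u_0)$ and
$$
u_0=1.44579\ldots,\qquad u_0/u_1<\tfrac15,\qquad 0.39<u_0/v_1<0.4 .
$$
Since $du/dx=b\succeq0$, a coefficientwise inequality in $u$ implies the
same inequality in $x$. Put $t=u/u_0$.

(b) Let $C_\nu$ be the set of series $Z\succeq0$ with
$(u_0-u)Z'\succeq\nu Z$. For $Z=\sum Z_nt^n$ the condition means
$(n+1)Z_{n+1}\geq(n+\nu)Z_n$. We claim that
\begin{equation}\label{cone}
s_k\in C_{k-1/10}\qquad(k\geq2).
\end{equation}
Differentiation maps $C_\nu$ to $C_{\nu+1}$. If $\nu\leq k$, then
$(k+u\,d/du)^{-1}$ maps $C_{\nu+1}$ to $C_\nu$, since
$(n+\nu+1)(n+k)\geq(n+\nu)(n+k+1)$.

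Next, $us_1=\sum_{n\geq1}p_nt^n$ with $p_n=\sum_{m\geq0}(u_0/u_m)^n$. This
sequence decreases to $1$, and $p_n=u_0^n/n$ for $n\leq3$. The series
$H=\frac{d}{dt}((1-t)us_1)$ has negative coefficients except for its
constant term. Its value at $t=1$ is
$$
1-\sum_{m\geq1}\frac{u_0}{u_m-u_0}\geq1-\tfrac54(p_1-1)>0 .
$$
If $Z\in C_\nu$ with $\nu\geq1$, the $Z_n$ are non-decreasing, and so
$HZ\succeq0$. By the product rule, multiplication by $us_1$ then maps
$C_\nu$ to $C_{\nu+1}$.

Finally
\begin{equation}\label{pn}
p_n-p_{n+1}\leq5^{2-n}(p_2-p_3)\leq0.038\cdot5^{2-n}\qquad(n\geq2).
\end{equation}
Thus $n(p_n-p_{n+1})\leq p_n/10$ for $n\geq2$, which says that
$s_1'\in C_{19/10}$. Now (\ref{cone}) follows from (\ref{sk}) by induction.

(c) Consider the operator
$$
\cD=(x_0-x)\frac d{dx}=\rho\cdot(u_0-u)\frac d{du},\qquad
\rho=\frac{x_0-X}{(u_0-u)X'} .
$$
The function $\rho$ is regular at $u_0$, with value $\frac12$. By the
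standard asymptotics of Bessel functions it is $O(|u|^{-1/2})$ on the
circles $2|u|^{1/2}=(m+\frac14)\pi$. It is therefore the sum of its
principal parts:
$$
\rho=\sum_{m\geq1}\frac{u_m}{u_m-u_0}\Big(1-\frac{x_0}{X(u_m)}\Big)
\frac1{u_m-u}.
$$
From $(X^2+uX'^2)'=X'^2$ we see that $|X(u_m)|>x_0$ for $m\geq1$. Hence the
coefficients of $\rho=\sum\rho_nt^n$ are positive and log-convex. As
$\rho_0=x_0/u_0$ and $\rho_1/\rho_0=1+u_0-u_0/x_0>\frac18$, it follows that
\begin{equation}\label{rho}
\rho\succeq(1-t/8)\rho\succeq x_0/u_0 .
\end{equation}

Differentiating the definition of $(u_0-u)\rho$ gives
$$
\cD\log b-\tfrac12=(u_0-u)\Big(\rho'+\frac{\rho(u_0)-\rho}{u_0-u}\Big).
$$
The last factor is $\succeq0$, and so is $(u_0-u)b$. Thus
$\cD b\succeq\frac12b$.

Let $z_n=\sum_m(u_0/v_m)^n$, so that $z_1=u_0/2$ and $z_2=u_0^2/12$. For
$r=1,2$
$$
(u_0-u)\big(\log b^{r-1}s_1\big)'=(r-\tfrac12)u_0+
\sum_{n\geq1}\big(z_n-z_{n+1}-r(p_n-p_{n+1})\big)t^n .
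$$
For $n\geq2$ the coefficient is positive, by (\ref{pn}) and
$z_n-z_{n+1}\geq0.6\cdot0.39^n$. For $n=1$ it is $0.148\ldots$ if $r=1$, and
$-0.252\ldots>-\frac18\cdot\frac32u_0$ if $r=2$. By (\ref{rho}) and
(\ref{cone}) we conclude that
$$
\cD\log s_1\succeq\tfrac12x_0,\quad
\cD\log(bs_1)\succeq\tfrac32x_0,\quad
\cD s_k\succeq\frac{x_0}{u_0}\big(k-\tfrac1{10}\big)s_k\quad(k\geq2).
$$

(d) The inequalities for $b$ and $bs_1$ prove the lemma for $g=0,1$, on
comparing coefficients in $x$. For a monomial (\ref{mono}) we have
$$
\frac{\cD Y}Y=\frac{m_1}3\big(2\cD\log(bs_1)+\cD\log s_1\big)
+\sum_{k\geq2}m_k\Big(\frac{2k}3\frac{\cD b}b+\frac{\cD s_k}{s_k}\Big).
$$
Since $\frac k3+\frac{x_0}{u_0}(k-\frac1{10})\geq\frac76x_0k$ for $k\geq2$,
multiplication by $Y$ yields $\cD Y\succeq\frac72(g-1)x_0Y$. The same
inequality then holds for $F_g$, and this is the assertion.
\end{proof}

Lemma~\ref{lem2} implies Theorem~\ref{thm1}(i) for $g\leq1$. It also gives
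\begin{equation}\label{crude}
V_{g,n+1}\geq3\pi^2\chi\,V_{g,n}\qquad(g\geq1).
\end{equation}

\medskip\noindent
{\it Proof of Theorem~\ref{thm1}(ii).} Only the upper bound remains. For
$k\geq1$ let
$$
w_k=\frac1{k!}\int_{\mb_{g,n}}\kappa_{k-1}e^{\kappa_1}\Big/
\int_{\mb_{g,n}}e^{\kappa_1}\geq0 .
$$
Then $w_1=\chi$ and $w_2=d/2$. By (\ref{push}) we have $R:=R_{g,n}=\sum w_k$
and
$$
\frac{[\tau_1]_{g,n+1}}{V_{g,n+1}}=\frac6{\pi^2R}\sum kw_k,\qquad
\frac{[\tau_2]_{g,n+1}}{V_{g,n+1}}=\frac{60}{\pi^4R}\sum k(k-1)w_k .
$$
By Lemma~\ref{lem2} the two sums are at least $3R-2\chi-d/2\geq\frac{10}7R$
and $6R-6\chi-2d\geq\frac67R$. Hence for $g\geq2$ and $n\geq1$
\begin{equation}\label{tau}
[\tau_1]_{g,n}\geq0.868\,V_{g,n},\qquad[\tau_2]_{g,n}\geq0.527\,V_{g,n}.
\end{equation}
Lemma~\ref{lem1} now gives
$$
D_{g,n}\geq8n(\omega_1+0.868\,\omega_2+0.527\,\omega_3)V_{g,n}
\geq7.65\,nV_{g,n}.
$$
Since $7.65/(2\pi^2)>0.387$ and $D_{g,0}>0$, the bound follows. \qed

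\begin{lemma}\label{lem3}
Let $g\geq2$. Given a splitting of $(g,n)$, let $m$ be the smaller of
$2g_1-2+i$ and $2g_2-2+j$. Then $2m\leq\chi-2$ and
$$
V_{g_1,i+1}V_{g_2,j+1}\leq\Big(\frac43\Big)^m\binom{\chi-2}m^{-1}V^*,
$$
where for $n=0$, $n=1$, $n=2$ and $n\geq3$ respectively
$$
V^*=\frac{V_{g-1,2}}{36(2g-3)},\qquad\frac{\pi^2}{12}V_{g-1,2},\qquad
\frac43V_{g,1},\qquad V_{g,n-1}.
$$
If $i=j=1$, one may also take $V^*=\frac{\pi^2}{16}V_{g-1,3}$.
\end{lemma}

\begin{proof}
Let $T_\chi=(4\pi^2)^{\chi-1}(\chi-1)!$ and $c=\pi^2/16$. Lemma~\ref{lem1}
gives $V_{0,n}\leq T_\chi$. We first show that in positive genus
\begin{equation}\label{apriori}
V_{g,1}\leq\tfrac43c\,T_{2g-1},\qquad V_{g,n}\leq c\,T_\chi\quad(n\geq2).
\end{equation}
By Lemma~\ref{lem1} and (\ref{crude}) it suffices to treat $n=2$, where
$g=1$ is an equality. For $g\geq2$, (\ref{crude}) gives
$\Sigma_{g,1}\leq K_g/(9\pi^2)$. So by (\ref{kdv}) and (\ref{first})
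\begin{equation}\label{up}
V_{g,2}\leq V_{g-1,4}+4V_{g,1}+4V_{g-1,3}+1.05\,K_g .
\end{equation}
Put $T=T_{2g-1}$ and $A=4\pi^2(2g-1)$. By induction and Lemma~\ref{lem1},
$V_{g-1,3}\leq cT$ and $V_{g-1,4}\leq(A-2\pi^2)cT$. Also
$$
K_g\leq6c^2T\sum_{g_1=1}^{g-1}\binom{2g-2}{2g_1-1}^{-1}\leq3c^2T,
$$
and $4V_{g,1}\leq\frac{16}3V_{g,2}/A$. Thus
$(A-\frac{16}3)V_{g,2}\leq(A-2\pi^2+6)\,cAT$, which proves (\ref{apriori}).

Now apply these bounds to the piece at which the minimum $m$ is attained.
If the other piece has genus $0$, it has at least five punctures, and we
raise its genus to $1$ by (\ref{trade}). Add $m$ punctures to that piece. By
(\ref{crude}) this multiplies its volume by at least
$(3\pi^2)^m\,m!\binom{\chi-2}m$.

By (\ref{trade}) the resulting volume $V'$ is at most $V_{g,n-1}$ if
$n\geq3$. It is at most $V_{g-1,n+1}$ if $n=1$ or $i=j=1$, since both genera
are then positive. In the remaining cases we add one more puncture. This
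gives $3\pi^2(2g-3)V'\leq V_{g-1,2}$ for $n=0$, and
$3\pi^2(2g-1)V'\leq V_{g,2}<4\pi^2(2g-1)V_{g,1}$ for $n=2$.
\end{proof}

The numbers $\gamma_m=(4/3)^m/\binom{2m}m$ satisfy
$$
\sum_{m\text{ even}}\gamma_m<1.35,\quad\sum_{m\text{ odd}}m\gamma_m<1.13,
\quad\sum_{m\geq3}\gamma_m<0.2 .
$$
Using $\binom Nm\geq\frac N{2m}\binom{2m}m$ for $N\geq2m\geq2$, and
$\binom{2m+1}m\geq\frac74\binom{2m}m$ for $m\geq3$, we obtain from
Lemma~\ref{lem3}
\begin{gather}
\Sigma_{g,0}\leq\frac{0.075}{2g-3}V_{g-1,2},\qquad
K_g\leq\frac{8.4}{g-1}V_{g-1,3}\qquad(g\geq2),\label{sep0}\\
\Sigma_{g,1}\leq\frac{\pi^2}6\Big(1+\frac4{15}+\frac8{45}+\frac4{35}\Big)
V_{g-1,2}\leq2.6\,V_{g-1,2}\qquad(g\geq4).\label{sep1}
\end{gather}

\medskip\noindent
{\it Proof of Theorem~\ref{thm1}(i) for $g\geq2$, $n\geq2$.}
Let $\theta_k=a_k-\sum_l\omega_la_{k+1-l}\geq0$. Then $\theta_1>0.0783$,
$\theta_2>0.0409$ and $\theta_3>0.0167$. For any $n\geq1$, by (\ref{rec}),
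the first part of $\mu_k^{g,n}$ contributes to $D_{g,n}$ the amount
\begin{equation}\label{theta}
8n\sum_k\omega_k[\tau_{k-1}]_{g,n}=8nV_{g,n}-8n\sum_k\theta_k\,\mu_k^{g,n-1}.
\end{equation}
Write $V^-=V_{g,n-1}$. From $\mu_k^{g,n-1}\geq8(n-1)[\tau_{k-1}]_{g,n-1}$
and (\ref{tau}) we get
\begin{gather*}
8n\sum\theta_k\mu_k^{g,n-1}\geq7.84\,n(n-1)V^-\geq2.09\,\beta\,n(n-1)V^-,\\
V_{g,n}-[\tau_1]_{g,n}=\sum\alpha_k\mu_k^{g,n-1}\geq3.6\,(n-1)V^- .
\end{gather*}

The rest of $D_{g,n}$ is at most $\beta S_{g,n}$. For a splitting with a
piece of type $(0,3)$, only one pair $(r,s)$ occurs for each $k$, so the
factor $\beta$ can be replaced by $16(1-\omega_1)<0.76\,\beta$. We eliminate
$V_{g-1,n+2}$ by (\ref{kdv}). Splittings with $i,j\geq n/4$ then have a
negative coefficient and can be dropped. This leaves
\begin{equation}\label{main}
\frac{D_{g,n}-(8n+\beta)V_{g,n}}\beta\leq Q-\big(2.09\,n+3.6\big)(n-1)V^-,
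\end{equation}
where
$$
Q=2\sum_{g_1}\sum_{4i<n}\binom ni
\Big(\epsilon_{g_1,i}-\frac{6ij}{n(n-1)}\Big)V_{g_1,i+1}V_{g_2,j+1},
$$
with $\epsilon_{0,2}=0.76$ and $\epsilon_{g_1,i}=1$ otherwise. We divide the
terms of $Q$ into three groups.

(a) The term $(g_1,i)=(0,2)$ is at most $0.76\,n(n-1)V^-$.

(b) Suppose that $g_1=0$ and $i\geq3$, or that $1\leq g_1\leq i-7$. Then
$12g_1\leq(i-3)(i-4)$, that is, $6(2g_1-2+i)\leq i(i-1)$. Lemma~\ref{lem1}
gives $V_{g_1,i+1}\leq\frac23\pi^2i(i-1)V_{g_1,i}$. Moreover
$1-\frac{6ij}{n(n-1)}\leq\frac jn$ and
$\binom ni\frac jn\,i(i-1)\leq n(n-1)\binom{n-3}{i-2}$. On the other hand,
(\ref{kdv}) for $(g,n-1)$ shows that the sum over this group satisfies
$$
12\sum\binom{n-3}{i-2}V_{g_1,i}V_{g_2,j+1}\leq V^- .
$$
So the group contributes at most
$\frac{\pi^2}9n(n-1)V^-<1.1\,n(n-1)V^-$.

(c) In the remaining terms $g_1\geq\max(1,i-6)$, and we use
Lemma~\ref{lem3}. Those with $i=0$ contribute at most
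$2(1.35+1.35)V^*=5.4\,V^*$.

Let $i\geq1$ and $N=\chi-2$. Then $N\geq n\geq4i+1$ and $i\leq m\leq N/2$.
The function $\log\frac l{N+1-l}$ is concave for $0<l\leq(N+1)/2$, and
$\frac12(m+i+1)\leq\frac38(N+1)$. Hence
$$
\binom ni\binom Nm^{-1}\leq\prod_{l=i+1}^m\frac l{N+1-l}
\leq\Big(\frac35\Big)^{m-i}.
$$
The term is thus at most $2(\frac43)^i(\frac45)^{m-i}V^-$. Either
$m-i=2g_1-2$, or $m-i=2g_2-2+j-i\geq2g_2+2i-1$. The sum over $g_1$ is
therefore at most
$$
\frac{50}9\Big(\frac43\Big)^i
\Big(\Big(\frac45\Big)^{2\max(0,i-7)}+\Big(\frac45\Big)^{2i-1}\Big)V^-
\leq\frac{50}9\,(i+1.4)V^- .
$$
The last step is checked directly for $i\leq7$, and the left side decreases
for $i\geq7$. With $k=\lfloor(n-1)/4\rfloor$, group (c) contributes at most
$(5.4+\frac{95}9k+\frac{25}9k^2)V^-$ for $n\geq3$, and at most $7.2\,V^-$
for $n=2$.

For $n\leq4$ the groups (a) and (b) are empty, and the right side of
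(\ref{main}) is negative. For $n\geq5$ it is negative because $k\geq1$ and
$$
(0.23\,n+3.6)(n-1)\geq15.32\,k+3.68\,k^2>5.4+\tfrac{95}9k+\tfrac{25}9k^2 .
$$
This proves (\ref{goal}). \qed

\medskip
For $2\leq n\leq4$ the same computation gives
$S_{g,n}-V_{g,n}\leq Q-3.6(n-1)V^-$. So for $g\geq2$
\begin{equation}\label{S}
\begin{gathered}
S_{g,2}\leq V_{g,2}+3.6\,V_{g,1}\leq1.04\,V_{g,2},\\
S_{g,3}\leq V_{g,3},\qquad S_{g,4}\leq V_{g,4}.
\end{gathered}
\end{equation}

The cases $n\leq1$ require estimates in the opposite direction. Let
$U_{g,0}=S_{g,0}$, and $U_{g,n}=\max(V_{g,n},S_{g,n})$ for $n\geq1$.

\begin{lemma}\label{lem4}
Let $g\geq2$, $n\geq1$ and
$$
E_{g,n}=16n(n+1)U_{g,n-1}+29(n+3)U_{g-1,n+1}.
$$
Then
\begin{align*}
D_{g,n}&\geq8nV_{g,n}+\beta V_{g-1,n+2}-E_{g,n},\\
V_{g,n+1}-[\tau_1]_{g,n+1}&\geq4nV_{g,n}+4V_{g-1,n+2}-E_{g,n}.
\end{align*}
\end{lemma}

\begin{proof}
Take a bracket of type $(g,n)$ with index sum $r$, and raise one index from
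$l$ to $l+1$. By (\ref{rec}) the bracket decreases by at most
$$
8\big(n-1+2(r-l)\big)V_{g,n-1}+16\big(l+\tfrac14\big)S_{g,n-1}
\leq8(n+2r)U_{g,n-1}.
$$
A bracket with index sum $s$ is therefore at least
$V_{g,n}-8s(s+n-1)U_{g,n-1}$. Omitting the splittings, we find
\begin{multline*}
\mu_{l+1}^{g,n}\geq8nV_{g,n}+16\,lV_{g-1,n+2}-64n\,l(l+n-1)U_{g,n-1}\\
-128\,l(l-1)(l+n)U_{g-1,n+1}.
\end{multline*}
Sum over $l\geq0$ with weights $c_l=\omega_{l+1}$ or $c_l=\alpha_{l+1}$. In
both cases $\sum lc_l\leq\frac14$, and $c_l\leq\frac34\,4^{-l}$ for $l\geq1$.
For $\alpha_k$ the latter follows from the alternating series
$\alpha_k=\sum_{m\geq2}(-1)^m(m^2-1)m^{-2k}$, $k\geq2$. Hence
$\sum l(l-1)c_l$ and $\sum l(l-1)(l-2)c_l$ are at most $\frac29$, and the
lemma follows.
\end{proof}

Assume now that $g\geq4$, and put
$$
h=4(g-1)\geq12,\quad\eta=\frac4{\pi^2},\quad B=V_{g-1,2},\quad
y=\frac{V_{g-1,3}}{V_{g,1}} .
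$$
The parts of Theorem~\ref{thm1} already proved give
$$
h-1<R_{g-1,2}<h-0.774,\qquad h+1-\eta<R_{g-1,3}<h+0.839 .
$$
By (\ref{sep0}) and (\ref{S}) we have $E_{g,1}\leq154B$, whereas
$K_g\geq12V_{1,2}B>292B$. So (\ref{kdv}), Lemma~\ref{lem4}, (\ref{up}) and
(\ref{sep0}) yield
\begin{equation}\label{two}
138B\leq V_{g,2}-V_{g-1,4}-4V_{g,1}-4V_{g-1,3}\leq\frac{8.9}{g-1}V_{g-1,3}.
\end{equation}
After division by $2\pi^2V_{g,1}$ this implies
\begin{equation}\label{y}
y\big(h+1-\tfrac\eta2\big)<R_{g,1}-\tfrac\eta2<y\big(h+1+\tfrac\eta2\big).
\end{equation}
On the right we used $0.839+8.9/(6\pi^2)<1$.

\medskip\noindent
{\it Proof of Theorem~\ref{thm1}(i) for $n=1$.} The known values settle
$g=2,3$. Let $g\geq4$ and suppose that $R_{g,1}\leq L_{g,1}=h+1+\eta$. Then
(\ref{y}) gives $1-1/y<\eta/h$, and so $V_{g-1,3}-V_{g,1}<8B$. With
(\ref{sep1}) we get
\begin{equation}\label{contra}
\beta S_{g,1}<\beta V_{g,1}+39.7\,B .
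\end{equation}
Let $\Delta_{r,s}=V_{g-1,3}-[\tau_r\tau_s]_{g-1,3}$. By (\ref{theta})
\begin{equation}\label{D1}
D_{g,1}\leq8V_{g,1}+\beta S_{g,1}-8\sum_k\theta_k\mu_k^{g,0}
-16\sum_{r,s}\omega_{r+s+2}\Delta_{r,s}.
\end{equation}
Since $\mu_2^{g,0}\geq16B$ and $\mu_3^{g,0}\geq27.7B$, the first subtracted
term exceeds $8.9B$.

For the second, (\ref{sep0}), (\ref{trade}) and $R_{g-2,3}>8.59$ give
$K_{g-1}\leq0.025B$. Hence $V_{g-2,4}=[\tau_1]_{g-1,2}-K_{g-1}\geq0.84B$.
Inserting this and (\ref{tau}) into the definition of
$\mu_k^{g-1,2}(\mathbf d)$, we obtain the following lower bounds, in units
of $B$:
$$
\begin{array}{c|ccccc}
\mathbf d&k=0&1&2&3&4\\ \hline
(0,0)&0&16&27.3&31.7&14.1\\
(1,0)&24&27.7&12.6&0&0\\
(2,0)&34.7&25.2&0&0&0
\end{array}
$$
By (\ref{rec}), the first row gives $\Delta_{1,0}\geq9.9B$,
$\Delta_{2,0}\geq31.2B$ and $\Delta_{3,0}\geq56B$. The other rows give
$\Delta_{1,1}-\Delta_{1,0}\geq22B$ and $\Delta_{2,1}-\Delta_{2,0}\geq25B$.
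Thus $\Delta_{r,s}/B$ is at least $9.9$, $31.2$, $56$ for $r+s=1$, $r+s=2$,
$r+s\geq3$ respectively. The total weights of these three cases in
(\ref{D1}) exceed $1.017$, $0.376$ and $0.18$. So the second subtracted
term exceeds $31.8B$.

Since $8.9+31.8>39.7$, (\ref{contra}) and (\ref{D1}) imply (\ref{goal}).
This contradicts the assumption. \qed

\medskip
Inserting $h+1+\eta<R_{g,1}<h+1.613$ into (\ref{y}), we find
\begin{equation}\label{y2}
1<y<1+0.613/h<1.052\qquad(g\geq4).
\end{equation}

\medskip\noindent
{\it Proof of Theorem~\ref{thm1}(i) for $n=0$, and of Theorem~\ref{thm2}.}
Let $\sigma_g=S_{g,0}/V_{g,0}$. For $g\geq4$ we have
$B/V_{g,0}=yR_{g,0}/R_{g-1,2}$. By (\ref{y2}) and (\ref{sep0})
\begin{equation}\label{sigma}
\frac{R_{g,0}}{h-0.774}<\sigma_g<
\Big(1+\frac{0.613}h\Big)\Big(1+\frac{0.15}{h-2}\Big)\frac{R_{g,0}}{h-1}.
\end{equation}
Suppose that $g\geq6$ and $R_{g,0}\leq h-\frac{71}{344}$. Then
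$\sigma_g<1.083$. But $D_{g,0}\leq\beta S_{g,0}$ by (\ref{mu}), so
$$
h-R_{g,0}\leq\frac{\beta\sigma_g}{2\pi^2}<0.206<\frac{71}{344},
$$
a contradiction. The known values cover $g\leq5$, and Theorem~\ref{thm1} is
proved.

For $g\geq4$ we now have $h-0.21<R_{g,0}<h$, and (\ref{sigma}) gives
$$
1<\sigma_g<1+\frac1{2(g-1)} .
$$
This also holds for $\sigma_2=555/(43\pi^2)=1.307\ldots$ and
$\sigma_3=1.155\ldots$. In particular $\sigma_g<\sigma_2$ for $g\geq3$.

The class $2\delta$ is the sum of the push-forwards of $\mb_{g-1,2}$ and of
the products $\mb_{g_1,1}\times\mb_{g_2,1}$ over all splittings. Under these
maps $\kappa_1$ pulls back to $\kappa_1$, respectively to the sum of the
classes $\kappa_1$ of the factors \cite{wo,ac}. Hence
$\int\delta\,e^{2\pi^2\kappa_1}=\frac12S_{g,0}$, which means
$$
\frac{\kappa_1^{3g-3}}{\kappa_1^{3g-4}\cdot\delta}
=\frac{3(g-1)}{\pi^2\sigma_g}.
$$
Theorem~\ref{thm2} follows. \qed

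\medskip\noindent
{\it Proof of Theorem~\ref{thm3}.} We have
$q_{g,n+1}/q_{g,n}=R_{g,n}/(2\chi-1)$. This exceeds $1$ for $n\leq2$ by
Theorem~\ref{thm1}, and it is at most $1$ for $n\geq3$ by Lemma~\ref{lem1}.
So $q_{g,n}\leq q_{g,3}$.

The inequality $q_{g-1,3}<q_{g,2}$ says that
$V_{g,2}/(2\pi^2V_{g-1,3})>4g-3$. For $g=1,2,3$ the left side is
$1.23\ldots$, $5.20\ldots$, $9.15\ldots$. For $g\geq4$, (\ref{y2}) gives
$V_{g-1,3}-V_{g,1}<13B$, and then (\ref{two}) gives
$$
V_{g,2}>V_{g-1,4}+8V_{g-1,3}>2\pi^2(h+1)V_{g-1,3},
$$
as required. The sequence in the theorem thus increases, and its limit is
$1$ by (\ref{limq}). This proves the upper bound.

For the lower bound let $g\geq4$. From (\ref{two}), (\ref{y2}), (\ref{sep1})
and (\ref{S}) we get
$$
V_{g,2}-V_{g-1,4}\leq11.4\,V_{g,1},\quad U_{g,1}\leq1.07\,V_{g,1},\quad
E_{g,2}\leq256\,V_{g,1}.
$$
In (\ref{kdv}) for $n=3$, the sum over splittings is at most
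$12V_{g,2}+8\pi^2gK_g\leq16V_{g,2}$, by Lemma~\ref{lem1}, (\ref{sep0}) and
(\ref{y2}). With (\ref{first}), (\ref{trade}) and (\ref{S}) this gives
$$
V_{g,3}-V_{g-1,5}\leq28.2\,V_{g,2},\qquad E_{g,3}\leq374\,V_{g,2}.
$$
By Lemma~\ref{lem4}, $(8n+\beta)V_{g,n}-D_{g,n}$ is therefore at most
$300V_{g,1}$ for $n=2$, and at most $480V_{g,2}$ for $n=3$. Since $R_{g,1}$
and $R_{g,2}$ exceed $h$, we obtain
$$
R_{g,2}\leq h+3+\frac{0.77}h,\qquad R_{g,3}\leq h+5-\eta+\frac{1.24}h .
$$
Now (\ref{two}) and (\ref{y2}) in genus $g+1$ show that
$V_{g+1,2}/(2\pi^2V_{g,3})\leq h+5+3.05/h$. Consequently
$$
\log\frac{q_{g+1,2}}{q_{g,2}}\leq\frac{0.77}{h(h+3)}+\frac{3.05}{h(h+5)}
\leq\frac1h-\frac1{h+4}.
$$
Summing over the genus and using (\ref{limq}), we get $q_{g,2}\geq1-1/h$.
Hence
$$
q_{g,0}=q_{g,2}\,\frac{(h-1)(h+1)}{R_{g,0}R_{g,1}}>1-\frac{2.613}h>1-\frac1g .
$$
The bound $q_{g,0}>1-1/g$ also holds for $q_{2,0}=0.685\ldots$ and
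$q_{3,0}=0.826\ldots$. As $q_{g,n}$ increases up to $n=3$, it extends to
$n\leq3$. For larger $n$ we multiply by the inequalities
$q_{g,j+1}/q_{g,j}>L_{g,j}/(4g-5+2j)$ of Theorem~\ref{thm1}. \qed

\medskip
{\it Remark:}\/ The constants $\frac72$ and $1.613$ in
Theorem~\ref{thm1}(ii) are not claimed to be optimal. We have not decided
whether $1305/344$ and $1/x_0$ can be used in (\ref{st1}) simultaneously.
Low genus values and the asymptotics of \cite{maz} suggest the upper bound
$x_0R_{g,n}\leq n+\frac52(g-1)$ for $g\geq1$, which we have not proved.

\medskip
We conclude with the best constants in Mirzakhani's comparison
\cite[Lemma 3.2]{mi2} of $V_{g,n+1}$ and $V_{g,n}$. The inequalities come
from Lemmas \ref{lem1} and \ref{lem2}. They are optimal by $R_{0,3}=1$,
$R_{1,1}=\frac32$, (\ref{limn}) and (\ref{limg}).

\begin{corollary}
Let $c_0=2\pi^2$, $c_1=3\pi^2$, and $c_g=2\pi^2/x_0$ for $g\geq2$. Then for
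all stable $(g,n)$
$$
c_g\leq\frac{V_{g,n+1}}{(2g-2+n)V_{g,n}}<4\pi^2 .
$$
For each $g$ the infimum over $n$ is $c_g$, and for each $n$ the supremum
over $g$ is $4\pi^2$.
\end{corollary}

\end{document}
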